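\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xcolor,mdframed}
\usepackage[skip=5pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newenvironment{rslt}
{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}
{\end{result}\end{mdframed}}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Short Proofs for Learning Partitions in Three and Four Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

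\begin{document}
\maketitle

\begin{abstract}
A PAIR query asks whether two elements lie in the same part of a hidden partition $\calP$ of an $n$-element set. Chakrabarty, Dudeja, and Saulpic [arXiv 2026] determined how many rounds a randomized algorithm needs to learn $\calP$ with $\Ot(n|\calP|)$ such queries: three if the number of parts is known, and four if it is not.

We give short, self-contained proofs of these results, including both lower bounds. The upper bounds come from one union bound, taken over unions of parts. The lower bounds come from running the algorithm on a partition in which the feature it must find has not yet been planted.

The simpler arguments also give better bounds. With at most $k$ parts, the query complexity drops from $O(nk\log n)$ to $O(nk+n\log n)$ when $k$ is known, and from $O(nk\log^2 n)$ to $O(nk+n\log^2 n)$ when it is not.
\end{abstract}

\section{Introduction}

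Let $\calP$ be a hidden partition of a universe $U$ of $n$ elements. A PAIR query on $\{x,y\}$ is answered YES if $x$ and $y$ share a part, and NO otherwise. The task is to recover $\calP$. Finding the parts one at a time takes $O(n|\calP|)$ queries~\cite{RS07}, which is optimal~\cite{LM22}, but it takes $|\calP|-1$ \emph{rounds}. In crowd-sourced clustering and entity resolution, each round means waiting for human answers, so one would like few rounds as well as few queries.

Black, Mazumdar, and Saha (BMS)~\cite{BMS25} settled this trade-off for deterministic algorithms that are given a bound $k\geq|\calP|$. For constant $r$, the $r$-round query complexity is $\Theta(n^{1+1/(2^r-1)}k^{1-1/(2^r-1)})$, so no constant number of rounds gives $\Ot(nk)$ queries in general. Chakrabarty, Dudeja, and Saulpic (CDS)~\cite{CDS26} then showed that randomness removes this obstacle. Their main theorem (their Result~1) is that three rounds and $O(nk\log n)$ queries suffice with high probability (whp), whereas two rounds require $\Omega(n^{4/3}k^{2/3})$ queries. We give a simpler proof, which yields the following sharper form.

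\begin{rslt}\label{res:1}
Given $k\geq|\calP|$, a $3$-round randomized algorithm learns $\calP$ and makes $O(nk+n\log n)$ queries whp (Theorem~\ref{thm:ub-known}).

For $4\leq k\leq n$, a $2$-round randomized algorithm that learns every partition with at most $k$ parts with probability at least $0.51$ needs $\Omega(n^{4/3}k^{2/3})$ queries (Theorem~\ref{thm:lb-known}).
\end{rslt}

\paragraph{Unknown Number of Parts.}
An algorithm that is told nothing about $|\calP|$ must keep its first round cheap, since $\calP$ might have a single part. In their Result~2, CDS show that this costs exactly one more round: four rounds and $O(n|\calP|\log^2 n)$ queries suffice, whereas three rounds require $\Omega(n^{4/3}|\calP|^{2/3})$ queries. Each of our two arguments extends to this setting with one additional step.

\begin{rslt}\label{res:2}
With no information about $|\calP|$, a $4$-round randomized algorithm learns $\calP$ and makes $O(n|\calP|+n\log^2 n)$ queries whp (Theorem~\ref{thm:ub-unknown}).

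If a $3$-round randomized algorithm learns every partition with probability at least $9/10$, then on some $\calP$ with $|\calP|\leq\lceil n^{3/5}\rceil$ it makes $\Omega(n^{4/3}|\calP|^{2/3})$ queries with constant probability (Corollary~\ref{cor:lb-unknown}). In particular, three rounds cannot achieve $\Ot(n|\calP|)$ queries whp.
\end{rslt}

CDS also have results on deterministic algorithms and on subset queries, which we do not revisit.

\subsection{Our Techniques}

\paragraph{Algorithms.}
We keep the $3$-round procedure of CDS: cluster a random sample, complete the parts that it meets, and cluster the \emph{leftover} elements by brute force. CDS bound the leftover by separating large parts from small ones and showing that every large part is hit. We use only that the leftover is a union of parts which the sample misses. There are at most $2^k$ unions of parts, so one union bound suffices, and the sizes of the parts play no role.

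The saving is larger when $k$ is unknown. Here CDS group the parts by size, detect well-populated size classes by looking for elements that receive exactly one YES, deduce a lower bound on $k$, and then bound the leftover by a separate argument. We estimate nothing about the parts. Our first round draws samples of sizes $1,2,4,\ldots$ and measures the leftover of each directly, using random test elements. We keep the first sample whose leftover is not much larger than the sample itself. The union bound above already shows that this sample is small.

\paragraph{Lower Bounds.}
As in BMS and CDS, we hide a pair $\{a,b\}$ which is either a part or two singletons. The analysis of CDS conditions on the answers received and on three good events, and argues that the pair is still uniform in a large set. For three rounds, it also sets aside elements of high query degree, reveals some parts, and bounds the conditional distribution of the rest.

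We never condition on answers. We run the algorithm on a base partition and choose $a$ and $b$ \emph{afterwards}. If the pair was not queried, and neither element received a YES before the last round, then planting the pair would not have changed any query. For two rounds, the chance of such a YES is a one-line calculation. For three rounds we use the same idea once more, and choose the whole part containing $a$ afterwards. Every estimate in the lower bounds is a union bound over queries.

\subsection{Related Works}

\emph{Partition learning and round complexity.}
The closest work is~\cite{CDS26}, and we know of no other proof of its results. Besides the $3$-round procedure, we take from it the plan of spending $\Ot(n)$ first-round queries at each dyadic scale, and the use of the one-part partition to limit the first round. Our hard distribution is a variant of theirs in which the small parts have a fixed size. The hidden pair is due to BMS~\cite{BMS25}, as is the observation that it can be planted among elements that have received only NO answers. Lemma~\ref{lem:plant} is a randomized form of that step in their adversary argument. Rounds have also been studied in related models, for equivalence class sorting~\cite{DGJ16} and for learning axis-aligned partitions from label queries~\cite{BMSS26}.

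\noindent
\emph{Sampling and coupling.}
Our tools are standard, and the contribution lies in how they are applied. Lemma~\ref{lem:leftover} is the Occam's razor bound of Blumer, Ehrenfeucht, Haussler, and Warmuth~\cite{BEHW87}, applied to unions of parts. The leftover fraction is known in statistics as the \emph{missing mass}; see~\cite{BK12} for its expectation and~\cite{M25} for tail bounds. Trying growing sample sizes and testing each outcome on fresh examples is in the spirit of the dynamic sampling of Linial, Mansour, and Rivest~\cite{LMR91}. Comparing runs that agree until a bad event occurs is a familiar device in cryptography~\cite{BR06}.

\subsection{Preliminaries}

In each round, an algorithm chooses a set of queries using its random coins and the answers from earlier rounds. The hidden partition does not depend on the coins. A query is a pair of distinct elements; comparing an element with itself needs no query and gives YES.

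An \emph{$m$-sample} is a list of $m$ independent uniform elements of $U$. An event holds whp if it fails with probability $O(n^{-C})$, where $C\geq1$ is any constant fixed in advance. We set $\lambda:=(C+1)\ln n$. We write $\log$ for $\log_2$, and $\Ot$ hides powers of $\log n$. We use the following Chernoff bound once.

\begin{fact}\label{fact:chernoff}
Let $X$ be a binomial random variable and let $\mu>0$. If $\Exp X\leq\mu$, then $\Pr[X>2\mu]\leq e^{-\mu/3}$. If $\Exp X\geq4\mu$, then $\Pr[X\leq2\mu]\leq e^{-\mu/3}$.
\end{fact}
\begin{proof}
We have $\Exp[2^X]\leq e^{\Exp X}$ and $\Exp[2^{-X}]\leq e^{-\Exp X/2}$. Markov's inequality bounds the two probabilities by $(e/4)^\mu$ and $(4/e^2)^\mu$, respectively.
\end{proof}

\section{Algorithms for Pair Queries}

\subsection{Known Number of Parts}

\begin{theorem}\label{thm:ub-known}
There is a $3$-round randomized algorithm which, given $k\geq|\calP|$, always outputs $\calP$ and makes $O(nk+n\log n)$ queries whp.
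\end{theorem}

The \emph{leftover} $L(S)$ of a sample $S$ is the union of the parts that contain no element of $S$. Both algorithms rest on the following bound.

\begin{lemma}\label{lem:leftover}
If $S$ is an $m$-sample and $m^2\geq n(|\calP|+\lambda)$, then $\Pr[\,|L(S)|>m\,]\leq e^{-\lambda}$.
\end{lemma}
\begin{proof}
The set $L(S)$ is one of the $2^{|\calP|}$ unions of parts, and $S$ misses it. A fixed set of more than $m$ elements is missed with probability at most $(1-m/n)^m\leq e^{-m^2/n}$. The probability in question is therefore at most $2^{|\calP|}e^{-m^2/n}\leq e^{-\lambda}$.
\end{proof}

\begin{algorithm}[H]
\caption{Learning $\calP$ from a sample $S$ (the procedure of~\cite{CDS26})}\label{alg:known}
\begin{algorithmic}
\State \textbf{Round 1}: Query all pairs within $S$. Pick one representative of each part that $S$ meets.
\State \textbf{Round 2}: Compare each representative with all of $U$. This finds those parts, and hence $L(S)$.
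\State \textbf{Round 3}: Query all pairs within $L(S)$. This finds the remaining parts.
\end{algorithmic}
\end{algorithm}

For every $S$, Algorithm~\ref{alg:known} recovers $\calP$, and its number of queries is at most
\begin{equation}\label{eq:cost}
|S|^2+n|\calP|+|L(S)|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ub-known}]
Run Algorithm~\ref{alg:known} on an $m$-sample with $m=\lceil\sqrt{n(k+\lambda)}\,\rceil$. By Lemma~\ref{lem:leftover}, whp the cost~\eqref{eq:cost} is at most $2m^2+nk=O(nk+n\log n)$.
\end{proof}

\subsection{Unknown Number of Parts}

\begin{theorem}\label{thm:ub-unknown}
There is a $4$-round randomized algorithm which, given no information about $|\calP|$, always outputs $\calP$ and makes $O(n|\calP|+n\log^2 n)$ queries whp.
\end{theorem}

We look for an $m$-sample whose leftover has size $O(m)$. Checking this takes about $n/m$ random test elements, and each of them costs $m$ queries. So the check costs $\Ot(n)$ queries whatever $m$ is, and we can try all powers of two in one round.

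\begin{algorithm}[H]
\caption{Learning $\calP$ when $|\calP|$ is unknown}\label{alg:unknown}
\begin{algorithmic}
\State \textbf{Round 1}:
\For{each $m\in\{1,2,4,\ldots\}$ with $m\leq n$, in parallel}
\State Draw an $m$-sample $S_m$ and an independent $t_m$-sample $T_m$, where $t_m=\lceil3\lambda n/m\rceil$.
\State Compare every entry of $T_m$ with every entry of $S_m$.
\State Say that $m$ \emph{passes} if at most a $2m/n$ fraction of the entries of $T_m$ receive only NO answers.
\EndFor
\State \textbf{Rounds 2, 3, 4}: Run Algorithm~\ref{alg:known} on $S_{\hat m}$, where $\hat m$ is the least $m$ that passes.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub-unknown}]
The largest $m$ exceeds $n/2$ and always passes. So $\hat m$ exists, and the output is $\calP$. Round~1 makes at most $\sum_m mt_m=O(n\log^2 n)$ queries.

Given $S_m$, the number of entries of $T_m$ that receive only NO answers is binomial with mean $t_m|L(S_m)|/n$. Apply Fact~\ref{fact:chernoff} with $\mu=t_m m/n\geq3\lambda$. Except with probability $(1+\log n)e^{-\lambda}$, every $m$ satisfies
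\begin{equation}\label{eq:test}
|L(S_m)|\leq m\quad\Longrightarrow\quad m\text{ passes}\quad\Longrightarrow\quad|L(S_m)|<4m .
\end{equation}
Let $m^*$ be the least power of two with $(m^*)^2\geq n(|\calP|+\lambda)$. Then $\hat m\leq m^*$ whp: this is trivial if $m^*>n$, and otherwise $m^*$ passes whp by Lemma~\ref{lem:leftover} and~\eqref{eq:test}. By~\eqref{eq:cost} and~\eqref{eq:test}, whp the last three rounds make at most $17(m^*)^2+n|\calP|=O(n|\calP|+n\log n)$ queries.
\end{proof}

\section{Lower Bounds for Pair Queries}

Both lower bounds use the same distribution. Fix $4\leq k\leq n$,\footnote{The restriction $k\geq4$ is necessary. With at most three parts, finding the parts one at a time takes two rounds and fewer than $2n$ queries.} and let
\[
h:=\lfloor k/4\rfloor\geq k/7,\qquad s:=\lfloor(n/h)^{2/3}\rfloor,\qquad M:=n^{4/3}h^{2/3}.
\]
Since $n/h\geq4$, we have $s\geq2$ and $s\geq\frac23(n/h)^{2/3}$, and
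\begin{equation}\label{eq:params}
hs\leq 4^{-1/3}n\leq\frac{2n}{3},\qquad\frac{s}{n^2}\leq\frac1M,\qquad\binom{hs}{2}\geq\frac{(hs)^2}{4}\geq\frac M9 .
\end{equation}

\begin{enumerate}
\item[(D1)] Give each element of $U$ an independent uniform color in $\{1,\ldots,h\}$.
\item[(D2)] Independently, choose disjoint $s$-element sets $R_1,\ldots,R_h\subseteq U$ uniformly at random, and let $R$ be their union. The \emph{base partition} $\calB$ consists of $R_1,\ldots,R_h$ and the color classes of $U\setminus R$.
\item[(D3)] Choose distinct $a,b\in R$ uniformly at random, and remove them from their parts of $\calB$. Adding the part $\{a,b\}$ gives $\calB^{ab}$. Adding the parts $\{a\}$ and $\{b\}$ instead gives $\calB^{a|b}$.
\end{enumerate}
Empty parts are discarded. All three partitions have at most $2h+2\leq k$ parts. The colors matter only in Section~\ref{sec:lb-unknown}.

\begin{lemma}\label{lem:plant}
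Let $\calA$ be an $r$-round randomized algorithm that makes at most $q$ queries and learns every partition with at most $k$ parts with probability at least $p$. Let $\alpha$ be the probability that, when $\calA$ runs on $\calB$, some query containing $a$ is answered YES in the first $r-1$ rounds. Then
\[
p\leq\frac12+\alpha+\frac{5q}{M}.
\]
\end{lemma}
\begin{proof}
Run $\calA$ on $\calB$, $\calB^{ab}$, and $\calB^{a|b}$ with the same coins. The run on $\calB$ can be carried out before step (D3), so it queries $\{a,b\}$ with probability at most $q/\binom{hs}{2}\leq9q/M$. The roles of $a$ and $b$ are symmetric. Hence, with probability at least $1-2\alpha-9q/M$, this run never queries $\{a,b\}$, and every query containing $a$ or $b$ in its first $r-1$ rounds is answered NO.

Suppose this happens. Then every query in those $r-1$ rounds has the same answer in all three partitions. By induction on the rounds, the three runs make the same queries in all $r$ rounds. The partitions $\calB^{ab}$ and $\calB^{a|b}$ differ only on the query $\{a,b\}$, which is never made. So $\calA$ gives the same output on both, and errs on at least one. Thus $2(1-p)\geq1-2\alpha-9q/M$.
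\end{proof}

It remains to bound $\alpha$ for $r=2$ and $r=3$.

\subsection{A 2-round lower bound for known $k$}

\begin{theorem}\label{thm:lb-known}
Let $4\leq k\leq n$. If a $2$-round randomized algorithm makes at most $q$ queries and learns every partition with at most $k$ parts with probability at least $0.51$, then $q=\Omega(n^{4/3}k^{2/3})$.
\end{theorem}
\begin{proof}
The first-round queries depend only on the coins. The part of $\calB$ containing $a$ is a uniform $s$-subset of $U$, and $a$ is uniform in it. So a fixed pair joins $a$ to another element of this part with probability
\[
2\cdot\frac1n\cdot\frac{s-1}{n-1}\leq\frac{2s}{n^2}\leq\frac2M .
\]
Hence $\alpha\leq2q/M$. Lemma~\ref{lem:plant} gives $0.51\leq\frac12+7q/M$, that is, $q\geq M/700$.
\end{proof}

This completes the proof of Result~\ref{res:1}.

\subsection{A 3-round lower bound for unknown $k$}\label{sec:lb-unknown}

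We show that the same bound holds for three rounds, unless the first round is large.

\begin{theorem}\label{thm:lb-unknown}
Let $4\leq k\leq n$ and $c=1/2000$. Let $\calA$ be a $3$-round randomized algorithm that learns every partition with at most $k$ parts with probability at least $9/10$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] With probability at least $1/10$, the first round of $\calA$ has more than $cn^{1/3}k^{5/3}$ queries.
\item[(ii)] On some partition with at most $k$ parts, with probability at least $1/10$, $\calA$ makes more than $cn^{4/3}k^{2/3}$ queries.
\end{enumerate}
\end{theorem}

The additional step is to postpone the choice of the part containing $a$.

\begin{lemma}\label{lem:alpha}
If a $3$-round algorithm makes at most $q_1$ queries in its first round and at most $q$ in total, then the probability $\alpha$ of Lemma~\ref{lem:plant} satisfies
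\[
\alpha\leq\frac{3q_1s}{nh}+\frac{18q}{M}.
\]
\end{lemma}
\begin{proof}
By symmetry among $R_1,\ldots,R_h$, we may take $a$ to be uniform in $R_1$. Let $\calB'$ be obtained from $\calB$ by returning the elements of $R_1$ to their color classes. Thus $\calB'$ depends only on the colors and on $R_2,\ldots,R_h$. Run the algorithm on $\calB$ and $\calB'$ with the same coins.

The first-round queries depend only on the coins. A pair is answered differently by $\calB$ and $\calB'$ only if both its elements lie in $R_1$, or one lies in $R_1$ and the two have the same color. For a fixed pair, this has probability at most $(s/n)^2+2s/(nh)\leq3s/(nh)$. So, except with probability $3q_1s/(nh)$, the two runs receive the same first-round answers, and hence make the same queries in rounds~1 and~2.

It remains to bound the probability that the run on $\calB'$ queries a pair joining $a$ to another element of $R_1$. Fix the coins, the colors, and $R_2,\ldots,R_h$. This fixes that run, while $R_1$ is still a uniform $s$-subset of the other $N=n-(h-1)s\geq n/3$ elements. Each of the at most $q$ queries is such a pair with probability at most
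\[
2\cdot\frac1N\cdot\frac{s-1}{N-1}\leq\frac{18s}{n^2}\leq\frac{18}{M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-unknown}]
Suppose that (i) and (ii) both fail. Make $\calA$ give up whenever it is about to exceed $q_1=cn^{1/3}k^{5/3}$ queries in the first round or $q=cn^{4/3}k^{2/3}$ queries in total. It still learns every partition with at most $k$ parts with probability at least $0.7$. Lemmas~\ref{lem:plant} and~\ref{lem:alpha}, with $s\leq(n/h)^{2/3}$ and $k\leq7h$, now give the contradiction
\[
0.7\leq\frac12+\frac{3q_1}{n^{1/3}h^{5/3}}+\frac{23q}{M}\leq\frac12+\bigl(3\cdot7^{5/3}+23\cdot7^{2/3}\bigr)c<0.6 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lb-unknown}
Let $n\geq16$, and let $\calA$ be a $3$-round randomized algorithm that is given no information about $|\calP|$ and learns every partition with probability at least $9/10$. Then there is a partition $\calP$ with $|\calP|\leq\lceil n^{3/5}\rceil$ on which, with probability at least $1/10$, some round of $\calA$ has $\Omega(n^{4/3}|\calP|^{2/3})$ queries.
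\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lb-unknown} with $k=\lceil n^{3/5}\rceil$, so that $n^{1/3}k^{5/3}\geq n^{4/3}$. The first round does not depend on the input, so in case (i) we take $\calP=\{U\}$. In case (ii) we take the partition given there, and note that some round contains at least a third of the queries.
\end{proof}

For this partition, $n^{4/3}|\calP|^{2/3}$ exceeds $n|\calP|$ by a factor $\Omega(n^{2/15})$. This rules out $\Ot(n|\calP|)$ queries whp and completes the proof of Result~\ref{res:2}.

\begin{remark}
Other choices of $k$ give a larger gap. With $k=\lceil\sqrt n\,\rceil$, the same proof gives a partition $\calP$ on which $\calA$ makes $\Omega(n^{7/6}|\calP|)$ queries with probability at least $1/10$.
\end{remark}

\end{document}
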